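\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of Sharp Dispersion for the\\ One-gap Lam\'e Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof that the Schr\"odinger group of the
one-gap Lam\'e operator has $L^1\to L^\infty$ norm comparable to
$t^{-1/3}$ for $t\ge1$, for every choice of the periods. This contains
Cai's theorem. The proof rests on one formula for the second derivative
of the band function. Its coefficients are positive, one of them because
it is a multiple of the variance of the potential.
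\end{abstract}

\section{Introduction}

A dispersive estimate for $H=-\Delta+V$ on $\R^n$ is a bound
\[
 \|e^{itH}P_{a.c.}(H)\psi_0\|_{L^\infty}\le C\,t^{-\gamma}\|\psi_0\|_{L^1}.
\]
For large classes of decaying potentials it holds with the free exponent
$\gamma=n/2$; see for instance \cite{JSS}, \cite{GS}. For a periodic
potential on the line, the group velocity has critical points and the
decay is slower. This note treats the potentials with one open gap.

Let $\wp,\zeta,\sigma$ be the Weierstrass functions with half-periods
$\omega_1=\omega$ and $\omega_3=i\omega'$, where $\omega,\omega'$ are
real and nonzero. Put $\omega_2=\omega_1+\omega_3$ and
$e_j=\wp(\omega_j)$. We study the Lam\'e operator
\[
 H=-\frac{d^2}{dx^2}+2q(x),\qquad q(x)=\wp(x+\omega_3).
\]
The signs of $\omega,\omega'$ do not affect $q$, so we take both
positive. The function $q$ has period $2\omega$ and range $[e_3,e_2]$.
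Writing $\av{\cdot}$ for the mean over a period, we have
\begin{equation}\label{eq:mu}
 \mu:=\av q=-\zeta(\omega)/\omega,\qquad e_3<\mu<e_2<e_1 .
\end{equation}
For $a$ outside the period lattice, the equation $Hf=Ef$ with
$E=-\wp(a)$ has Hermite's solution $f_a(x)=e^{ik(a)x}p(x,a)$, where
\begin{equation}\label{eq:hermite}
 k(a)=i\big(\zeta(a)+\mu a\big),\qquad
 p(x,a)=\frac{\sigma(x+\omega_3+a)}{\sigma(x+\omega_3)}\,e^{\mu ax},
\end{equation}
and $p$ is $2\omega$-periodic in $x$. The spectrum of $H$ is
$\Sigma=[-e_1,-e_2]\cup[-e_3,\infty)$. These classical facts are
recalled in the appendix.

Let $U(t)=e^{itH}$ be the solution operator of
$\frac1i\partial_t\psi=H\psi$. On $L^1(\R)$ it is defined by continuous
extension from $L^1\cap L^2$.

\begin{theorem}\label{thm:main}
For all nonzero $\omega,\omega'\in\R$ there are constants $c,C>0$ such
that, for every $t\ge1$,
\begin{equation}\label{eq:upper}
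 \|U(t)\psi_0\|_{L^\infty}\le C\,t^{-1/3}\|\psi_0\|_{L^1}
 \qquad\text{for all }\psi_0\in L^1(\R),
\end{equation}
and
\begin{equation}\label{eq:lower}
 \sup_{\|\psi_0\|_{L^1}=1}\|U(t)\psi_0\|_{L^\infty}\ge c\,t^{-1/3}.
\end{equation}
\end{theorem}

Cai \cite[Theorem 1.1]{Ca} proved \eqref{eq:upper} for almost all
$\omega,\omega'$, the rate $t^{-1/4}$ for all $\omega,\omega'$, and
\eqref{eq:lower} for large $t$. Theorem~\ref{thm:main} contains all three
statements. The validity of \eqref{eq:upper} for all periods is also
known. It is due to Firsova \cite{F} for finitely many bands and to
Cuccagna \cite{Cu2} for all smooth periodic potentials, and \cite{Cu1}
has another proof for two bands. (For \cite{F} and \cite{Cu1} we rely on
the account in \cite{Cu2}.) Our contribution is a simpler proof.

Two points account for most of the work in earlier arguments: the
nondegeneracy of the band function $E(k)$, and the unbounded range of
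energies. For the first, Cai uses a conformal map, a study of the roots
of a cubic, and a numerical evaluation, while \cite{Cu2} quotes a theorem
of Korotyaev \cite{K} on the global quasimomentum. The discrete analogues
use the Marchenko--Ostrovskii map \cite{DFY} or potential theory
\cite{BDFY}. For the second, \cite{Ca} and \cite{Cu2} use high-energy
asymptotics and cutoffs that depend on the velocity. Here both points
are settled by the formula
\begin{equation}\label{eq:key}
 E''(k)=2+\frac{A}{(E+\mu)^2}+\frac{B}{(E+\mu)^3},\qquad
 A=6\av{(q-\mu)^2}>0,\quad B>0,
\end{equation}
which takes a few lines to derive. It shows that inflection points on the
bounded band are simple. It also gives $E''>2$ on the whole unbounded
band, which is then handled by one application of van der Corput's lemma.

Several ingredients are borrowed. Applying van der Corput's lemma in the
variable $k$ is the scheme of \cite{F}, \cite{Cu2}, and controlling the
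Bloch functions by their regularity in a uniformizing parameter is
Firsova's idea. Cai observed that an inequality equivalent to $A\ge0$
would suffice for \eqref{eq:upper}; see Remark~\ref{rem:cai}. Expressing
$(E')^2$ as a function of $E$ and differentiating is also done in
\cite{BDFY}. For \eqref{eq:lower} we use a wave packet of the usual Knapp
type in place of Cai's asymptotic expansions. Beyond textbook facts about
Weierstrass functions, we quote only the Floquet--Bloch theorem and van
der Corput's lemma.

\section{Preliminaries}

Put $u=E+\mu=\mu-\wp(a)$. The function $k(a)$ is odd, and by
\eqref{eq:mu} and \eqref{eq:zeta},
\begin{equation}\label{eq:k}
 \frac{dk}{da}=iu,\qquad k(a+2\omega_1)=k(a),\qquad
 k(a+2\omega_3)=k(a)+\frac\pi\omega .
\end{equation}
In particular $k(\omega_1)=0$ and $k(\omega_2)=k(\omega_3)=\pi/(2\omega)$.
Consider the segments
\[
 \Gamma_1=\{\omega+is:0\le s\le2\omega'\},\qquad
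 \Gamma_2=\{is:0<s<2\omega'\}.
\]
Along $\Gamma_j$ the energy $E$ runs twice through the $j$th band of
$\Sigma$. The reflection $s\mapsto2\omega'-s$ preserves $E$ and replaces
$k$ by $\pi/\omega-k$. We have $dk/ds=-u$, and \eqref{eq:mu} gives $u<0$
on $\Gamma_1$ and $u>0$ on $\Gamma_2$. Also $k(is)\sim1/s$ as $s\to0$.
Hence $k$ is an analytic diffeomorphism of $\Gamma_j$ onto $I_j$, where
\[
 I_1=[0,\pi/\omega],\qquad I_2=\R .
\]
For $k\in I_j$ and the corresponding $a\in\Gamma_j$, set
\[
 E_j(k)=-\wp(a),\qquad m_j(x,k)=\frac{p(x,a)}{\av{|p(\cdot,a)|^2}^{1/2}} .
\]

The function $p$ is entire in $a$, smooth and periodic in $x$, and for no
$a$ does it vanish identically in $x$. So $m_j$, as a function of
$(x,s)$, extends smoothly to the compact set
$(\R/2\omega\Z)\times[0,2\omega']$. A monotone change of variable
preserves total variation, and therefore
\begin{equation}\label{eq:BV}
 M:=\max_{j}\,\sup_{x}\Big(\sup_{k\in I_j}|m_j(x,k)|
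 +\int_{I_j}|\partial_km_j(x,k)|\,dk\Big)<\infty .
\end{equation}
On the compact interval $I_1$, each $k$-derivative of $m_1$ is bounded
uniformly in $x$.

\begin{lemma}\label{lem:bloch}
The formula
\[
 T(h_1,h_2)(x)=\frac1{\sqrt{2\pi}}\sum_{j=1}^2\int_{I_j}
 h_j(k)\,e^{ikx}m_j(x,k)\,dk
\]
defines a unitary map of $L^2(I_1)\oplus L^2(I_2)$ onto $L^2(\R)$, and
$T^{-1}HT$ is multiplication by $E_j$ on the $j$th summand.
\end{lemma}

\begin{proof}
Let $H_\theta$ be the operator $-d^2/dx^2+2q$ on functions satisfying
$y(x+2\omega)=e^{2i\omega\theta}y(x)$. It is self-adjoint with compact
resolvent. The Floquet--Bloch theorem \cite[\S XIII.16]{RS} says the
following. Suppose that for almost every $\theta$ the functions
$\phi_n(\cdot,\theta)$ form a complete orthogonal system of
eigenfunctions of $H_\theta$, measurable in $\theta$, with
$\av{|\phi_n|^2}=1$. Then
$(h_n)\mapsto(2\pi)^{-1/2}\sum_n\int_0^{\pi/\omega}h_n\phi_n\,d\theta$
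is unitary from $\bigoplus_nL^2(0,\pi/\omega)$ onto $L^2(\R)$, and it
turns $H$ into multiplication by the eigenvalues.

It remains to check that, for $\theta\notin\frac\pi{2\omega}\Z$, the
eigenfunctions $e^{ikx}m_j(x,k)$ with $k\in I_j\cap(\theta+\frac\pi\omega\Z)$,
$j=1,2$, form such a system. An eigenvalue $E$ of $H_\theta$ has the two
distinct Floquet multipliers $e^{\pm2i\omega\theta}$, so it is simple and
lies in the interior of $\Sigma$. The two points of
$\Gamma_1\cup\Gamma_2$ with energy $E$ give the multipliers
$e^{\pm2i\omega k}$, so exactly one of them gives $e^{2i\omega\theta}$.
Thus our list contains exactly one eigenfunction for each eigenvalue.
\end{proof}

Let $N>-e_3$ and let $P_N$ be the spectral projection of $H$ onto
$(-\infty,N]$. By Lemma~\ref{lem:bloch}, $U(t)P_N$ has the kernel
$K_1+K_2$, where
\begin{equation}\label{eq:kernel}
 K_j(t,x,x')=\frac1{2\pi}\int_{\{k\in I_j:\,E_j(k)\le N\}}
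 e^{it(E_j(k)+\tau k)}\,m_j(x,k)\overline{m_j(x',k)}\,dk
\end{equation}
and $\tau=(x-x')/t$. Derivatives of the phase of order two or more do not
involve $\tau$. By \eqref{eq:BV}, the supremum and the total variation of
the amplitude add up to at most $M^2$.

We need two lemmas to estimate these integrals. The first is van der
Corput's \cite[p.~334]{St}.

\begin{lemma}\label{lem:vdc}
Let $n\ge2$, and let $F$ be real and smooth on a compact interval $J$,
with $|F^{(n)}|\ge\epsilon>0$. Then for $b\in C^1(J)$ and $t>0$,
\[
 \Big|\int_Je^{itF}b\,dk\Big|\le c_n(\epsilon t)^{-1/n}
 \Big(\sup_J|b|+\int_J|b'|\,dk\Big),
\]
where $c_n$ depends only on $n$.
\end{lemma}

\begin{lemma}\label{lem:key}
Both $E_1$ and $E_2$ satisfy \eqref{eq:key}. Consequently $E_2''>2$ on
$\R$, and $E_1''$, $E_1'''$ have no common zero in $I_1$.
\end{lemma}

\begin{proof}
Let $Q(w)=4w^3-g_2w-g_3$, so that $(d\wp/da)^2=Q(\wp)$. Regard
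$u=E_j+\mu$ as a function of $k$. By \eqref{eq:k} we have
$iuu'=-d\wp/da$, and hence
\[
 (u')^2=-\frac{Q(\mu-u)}{u^2}
 =4u-12\mu+\frac{Q'(\mu)}{u}-\frac{Q(\mu)}{u^2}.
\]
Differentiating and cancelling $2u'$, whose zeros are isolated, gives
\begin{equation}\label{eq:ode}
 u''=2+\frac A{u^2}+\frac B{u^3},\qquad
 A=\frac{g_2}2-6\mu^2,\quad B=Q(\mu).
\end{equation}
By \eqref{eq:mu}, $B=4(\mu-e_1)(\mu-e_2)(\mu-e_3)>0$. Averaging the
equation $d^2q/dx^2=6q^2-g_2/2$ over a period gives $g_2/2=6\av{q^2}$.
Therefore
\[
 A=6\big(\av{q^2}-\av q^2\big)>0,
\]
which proves \eqref{eq:key}. On $I_2$ we have $u>0$, so $E_2''>2$.

Now suppose that $u''=0$ at a point of $I_1$. Then $u'\ne0$ there, since
otherwise $u$ would be constant, by uniqueness for the autonomous
equation \eqref{eq:ode}. Differentiating $u^3u''=2u^3+Au+B$ at that point
gives $u^3u'''=(6u^2+A)u'\ne0$.
\end{proof}

\begin{remark}\label{rem:cai}
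The cubic $P$ of \cite{Ca} satisfies $P(\mu-u)=-(2u^3+Au+B)$. It is
therefore strictly increasing, and the double root left open in \cite{Ca}
never occurs. The inequality $A\ge0$ reads
$(\zeta(\omega)/\omega)^2\le g_2/12$, which is the hypothesis of the
corollary in \cite[\S5]{Ca}. It always holds, contrary to the numerical
indication given there. The inequality itself is classical in another
form: it follows from Ramanujan's differential equation for the
Eisenstein series of weight two.
\end{remark}

\section{Analysis of $K_1$}

By Lemma~\ref{lem:key} and compactness, there are $\epsilon>0$ and a
partition of $I_1$ into finitely many intervals, on each of which either
$|E_1''|\ge\epsilon$ throughout or $|E_1'''|\ge\epsilon$ throughout. The
partition depends only on $\omega,\omega'$. Applying
Lemma~\ref{lem:vdc} to \eqref{eq:kernel} on each interval gives
\begin{equation}\label{eq:K1}
 \sup_{x,x'}|K_1(t,x,x')|\le C\big(t^{-1/2}+t^{-1/3}\big),\qquad t>0 .
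\end{equation}

\section{Analysis of $K_2$}

Since $E_2''>2$, the set $\{E_2\le N\}$ is a compact interval, and
Lemma~\ref{lem:vdc} with $n=2$ applies to all of it. Thus
\begin{equation}\label{eq:K2}
 \sup_{x,x'}|K_2(t,x,x')|\le c_2M^2\,t^{-1/2},\qquad t>0 .
\end{equation}

For $\psi_0\in L^1\cap L^2$ and $t\ge1$, the bounds \eqref{eq:K1} and
\eqref{eq:K2} give
$\|U(t)P_N\psi_0\|_{L^\infty}\le Ct^{-1/3}\|\psi_0\|_{L^1}$, with $C$
independent of $N$. As $N\to\infty$, $U(t)P_N\psi_0$ tends to
$U(t)\psi_0$ in $L^2$, hence almost everywhere along a subsequence. This
proves \eqref{eq:upper} on $L^1\cap L^2$, and by density on $L^1$.
\hfill$\Box$

\section{Optimality of the exponent}

Since $\wp'(\omega_1)=0$, the derivative $E_1'$ vanishes at both ends of
$I_1$. By Rolle's theorem, $E_1''(k_0)=0$ at some interior point $k_0$.
Fix $\chi\in C_c^\infty(-1,1)$ with $\chi\ge0$ and $\int\chi=1$. For
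$0<\delta<\min\{1,\operatorname{dist}(k_0,\partial I_1)\}$ put
\[
 \psi(x,t)=\int\chi\Big(\frac{k-k_0}\delta\Big)
 e^{i(tE_1(k)+kx)}m_1(x,k)\,dk .
\]
This function is continuous in $x$, and by Lemma~\ref{lem:bloch} it
equals $U(t)\psi_0$, where $\psi_0=\psi(\cdot,0)$. The constants below do
not depend on $\delta$ or $t$. The trivial bound and two integrations by
parts give $|\psi_0(x)|\le C\min\{\delta,\delta^{-1}x^{-2}\}$, so that
$\|\psi_0\|_{L^1}\le C_1$.

The periodic function $|m_1(\cdot,k_0)|^2$ has mean $1$. We can therefore
choose $x_t$ with
\[
 |x_t+tE_1'(k_0)|\le\omega,\qquad |m_1(x_t,k_0)|\ge1 .
\]
Let $G(k)=e^{i(tE_1(k)+kx_t)}m_1(x_t,k)$. Since $E_1''(k_0)=0$, Taylor's
formula gives
\[
 |G(k)-G(k_0)|\le C_2(\delta+t\delta^3)\qquad\text{for }|k-k_0|\le\delta .
\]
Take $\delta=\alpha t^{-1/3}$, with $\alpha>0$ fixed and so small that,
for all $t\ge1$, this $\delta$ is admissible and the right side is at
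most $\frac12$. As $|G(k_0)|\ge1$, we get $|\psi(x_t,t)|\ge\delta/2$.
Hence
\[
 \frac{\|U(t)\psi_0\|_{L^\infty}}{\|\psi_0\|_{L^1}}
 \ge\frac{\alpha}{2C_1}\,t^{-1/3}.
\]
This is \eqref{eq:lower}, and Theorem~\ref{thm:main} is proved.
\hfill$\Box$

\section{Appendix}

The following properties of the Weierstrass functions are standard
(\cite[Ch.~XX]{WW}, \cite{Ak}). The function $\wp$ is even, has periods
$2\omega_1,2\omega_3$, and satisfies
\[
 (\wp')^2=4\wp^3-g_2\wp-g_3=4\prod_{j=1}^3(\wp-e_j),\qquad
 \wp''=6\wp^2-\frac{g_2}2 .
\]
It increases strictly from $-\infty$ to $+\infty$ along the boundary of
the rectangle $0\to\omega_3\to\omega_2\to\omega_1\to0$. The function
$\sigma$ is entire and vanishes exactly on the period lattice. The
function $\zeta=\sigma'/\sigma$ is odd, with $\zeta'=-\wp$ and
$\zeta(z)\sim1/z$ at $0$. With $\eta_j=\zeta(\omega_j)$,
\begin{gather}
 \zeta(z+2\omega_j)=\zeta(z)+2\eta_j,\qquad
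 \eta_1\omega_3-\eta_3\omega_1=\frac{\pi i}2,\label{eq:zeta}\\
 \sigma(z+2\omega_1)=-e^{2\eta_1(z+\omega_1)}\sigma(z),\label{eq:sigma}\\
 \big(\zeta(z+a)-\zeta(z)-\zeta(a)\big)^2=\wp(z+a)+\wp(z)+\wp(a).
 \label{eq:add}
\end{gather}

For completeness we deduce the facts quoted in the introduction.
Integrating $\zeta'=-\wp$ over a period gives $\mu=-\eta_1/\omega$, and
then \eqref{eq:sigma} shows that $p$ is periodic. With $z=x+\omega_3$ we
have $f_a'/f_a=\zeta(z+a)-\zeta(z)-\zeta(a)$. So \eqref{eq:add} gives
$f_a''/f_a=2\wp(z)+\wp(a)$, that is, $Hf_a=-\wp(a)f_a$.

Finally, a real $E\notin\Sigma$ equals $-\wp(a)$ with $a$ in one of the
horizontal segments $(0,\omega_1)$ and $(\omega_3,\omega_2)$. There
$\operatorname{Im}k$ has derivative $u$, by \eqref{eq:k}. On the first
segment $u<0$, and $\operatorname{Im}k$ vanishes at $\omega_1$. On the
second $u$ is strictly decreasing, so $\operatorname{Im}k$ is strictly
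concave, and it vanishes at both ends. In either case $k(a)$ is not real,
and the Floquet multipliers $e^{\pm2i\omega k(a)}$ are not unimodular.
Since $k$ is real on $\Gamma_1\cup\Gamma_2$, the spectrum is exactly
$\Sigma$.

\end{document}
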